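\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Seq}{\mathcal{N}\cup\{\infty\}}

\begin{document}

\title[Antiperiodic functions and isometric shifts]{Antiperiodic functions and nonseparable examples of isometric shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Araujo's theorem that $C(X)$ admits an isometric shift when $X$ is the topological sum of the maximal ideal space of $L^\infty(\T)$ and a convergent sequence. This space is not separable, so the theorem answers a question of Gutek, Hart, Jamison, and Rajagopalan. We represent $L^\infty(\T)$ by antiperiodic functions on the line, and the shift property then follows from a one-line identity and the density of the integers modulo $2\pi$. The proof is the same for real and complex scalars, and the method also gives Araujo's other nonseparable examples.
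\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space over $\K=\R$ or $\mathbb{C}$. Following Crownover \cite{C} and Holub \cite{Hl}, we call a linear map $T:E\to E$ an \emph{isometric shift} when
\begin{enumerate}
\item $\|Tf\|=\|f\|$ for all $f\in E$,
\item the range of $T$ is a hyperplane,
\item no nonzero vector lies in the range of every power of $T$.
\end{enumerate}

For $E=C(X)$, with $X$ compact and Hausdorff, Gutek, Hart, Jamison, and Rajagopalan \cite{GHJR} divided these operators into two overlapping classes. Those of type~I are weighted composition operators away from one isolated point of $X$, and those of type~II are weighted composition operators on all of $X$. They showed that a shift of type~II can exist only when $X$ is separable, and asked whether this holds for every isometric shift.

Araujo \cite{A1} proved that it does not (see also \cite{A2}; our numbering and comparisons refer to \cite{A1}). In his example $C(X)=L^\infty(\T)\oplus_\infty c$. The operator rotates a function $f\in L^\infty(\T)$ and multiplies it by $-1$. At the same time it moves a convergent sequence one place to the right, and fills the vacant place with a normalized integral of $f$ over an arc of length $2\pi\Phi$, where $\Phi=(\sqrt5-1)/2$. Limits along even and odd integers show that, for a vector in the range of every power, $f$ has integral zero over all arcs of that length. The main work is then to deduce that $f=0$. An induction involving the Fibonacci numbers takes care of the arcs of length $2\pi\Phi^n$, and from these the argument passes to open sets, to compact sets, and finally to the set where $f>0$.

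In this paper we keep Araujo's space and the outline of his construction: an irrational rotation, an integral fed into the sequence, and a passage to the limit along a dense orbit. We change the operator so that the main step just described is no longer needed. We regard $L^\infty(\T)$ as the space of essentially bounded functions on $\R$ with $f(t+\pi)=-f(t)$, and integrate over an interval of length $\pi$. When the interval moves, the contributions of its two ends add up:
\[
\int_s^{s+\pi}f-\int_t^{t+\pi}f=2\int_s^t f .
\]
Thus the integrals over intervals of one length give at once the integrals over all intervals. The distinction between even and odd integers also disappears. The whole proof is in Section~\ref{sec:main} and uses no lemmas. In Section~\ref{sec:tori} we obtain the other nonseparable examples of \cite{A1} in the same way. The separable examples of that paper are a different matter and are not treated here.

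Earlier shifts of type~I can be found in \cite{FV} and \cite{GN}; one of those in \cite{GN} acts on $\ell^\infty\oplus_\infty c$. For shifts of type~II see \cite{Ha}, for shifts on other spaces $E\oplus_\infty c$ see \cite{L}, and for a recent account of isometries of finite codimension see \cite{M}. Translation of antiperiodic functions amounts to a rotation of the circle multiplied by a step function with values $\pm1$. Such weighted rotations are familiar in ergodic theory (see for instance \cite{Ch}).

\section{Preliminaries and notation}\label{sec:prelim}

Functions take values in $\K$, and direct sums carry the maximum norm. We follow the notation of \cite{A1}: $\T$ is the unit circle, $\M$ is the maximal ideal space of the complex algebra $L^\infty(\T)$, the sign $+$ between spaces denotes topological sum, and $\Seq$ is the one-point compactification of a countably infinite discrete space. Hence, for compact $W$,
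\[
C(W+\Seq)=C(W)\oplus c,
\]
where $c$ is the space of convergent sequences $x=(x_n)_{n\ge1}$. We write $\mathfrak{c}$ for the cardinal of $\R$ and $\mathbf{e}$ for the identity of any group $\T^\kappa$. The group $\T^0$ is a single point.

The Gelfand transform is an isometric $*$-isomorphism, so it identifies $L^\infty(\T)$ with $C(\M)$ for either field of scalars. Put
\[
A:=\{f\in L^\infty(\R): f(t+\pi)=-f(t)\text{ for almost every }t\}.
\]
Each element of $L^\infty[0,\pi)$ extends in exactly one way to an element of $A$, with the same norm. Using the parametrization $t\mapsto e^{2it}$ of $\T$ by $[0,\pi)$, we get surjective linear isometries
\[
A\cong L^\infty[0,\pi)\cong L^\infty(\T)\cong C(\M).
\]
The existence of an isometric shift is preserved by such maps, so we may work with $A$ in place of $C(\M)$. Every translation maps $A$ isometrically onto itself.

\section{Nonseparable examples}

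The main theorem is the following \cite[Theorem 3.1]{A1}. Here $\K$ may be either field.

\begin{thm}\label{thm:main}
The compact space $X=\M+\Seq$ is not separable, and there is an isometric shift on $C(X)$.
\end{thm}

Tori can be brought in as factors or as summands. The first possibility is \cite[Theorem 3.2]{A1}, again for either field.

\begin{thm}\label{thm:product}
For every cardinal $\kappa\le\mathfrak{c}$ there is an isometric shift on $C(\M\times\T^\kappa+\Seq)$.
\end{thm}

The second combines \cite[Theorems 3.3 and 7.2]{A1}.

\begin{thm}\label{thm:sum}
Let $r\ge1$, and let $\kappa_1,\dots,\kappa_r\le\mathfrak{c}$ be cardinals. If $r=1$ or $\K=\mathbb{C}$, then there is an isometric shift on
\[
C(\M+\T^{\kappa_1}+\dots+\T^{\kappa_r}+\Seq).
\]
\end{thm}

\begin{rem}
Each of these compact spaces has an open subset which maps continuously onto $\M$. Their nonseparability therefore follows from that of $\M$.
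\end{rem}

\section{The shift on $L^\infty(\T)\oplus c$}\label{sec:main}

It is well known that $\M$ is not separable; for completeness we include the argument, as in \cite[Section 6]{A1}. Let $(p_n)_{n\ge1}$ be a sequence in $\M$, regarded as characters of $L^\infty(\T)$. Cut $\T$ into $3^n$ equal arcs. Their characteristic functions are idempotents with sum $1$, so $p_n(\chi_{I_n})=1$ for one of these arcs $I_n$. The set $B:=\T\setminus\bigcup_n I_n$ has at least half the measure of $\T$, and $p_n(\chi_B)=p_n(\chi_B\chi_{I_n})=0$ for all $n$. So a nonzero continuous function on $\M$ vanishes at every $p_n$, and the sequence is not dense.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct a shift on $A\oplus c\cong C(X)$. For $f\in A$, consider the continuous $2\pi$-periodic function
\[
h_f(s):=\frac1\pi\int_s^{s+\pi}f\qquad(s\in\R).
\]
Since $f$ is antiperiodic,
\begin{equation}\label{eq:key}
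h_f(s)-h_f(t)=\frac1\pi\left(\int_s^t f-\int_{s+\pi}^{t+\pi}f\right)=\frac2\pi\int_s^t f .
\end{equation}
In particular, if $h_f$ is constant, then $f$ has integral zero over every interval, and so $f=0$.

Define $T:A\oplus c\to A\oplus c$ by
\[
T(f,x):=\bigl(f(\,\cdot-1),\ (h_f(0),x_1,x_2,\dots)\bigr).
\]
This is a linear isometry because $|h_f(0)|\le\|f\|$. Its range is the hyperplane $\{(f,x):x_1=h_f(1)\}$.

Let $(f,x)$ be in the range of every power of $T$. If $(f,x)=T^n(g,y)$, then $g=f(\,\cdot+n)$ and $x_n=h_g(0)$. Hence
\[
x_n=h_f(n)\qquad\text{for all }n\ge1 .
\]
As $\pi$ is irrational, for each $s\in\R$ there are integers $n_k\to\infty$ with $n_k\to s$ modulo $2\pi$, and therefore $h_f(s)=\lim_k h_f(n_k)=\lim_n x_n$. Thus $h_f$ is constant. It follows that $f=0$, and then $x_n=h_f(n)=0$ for all $n$.
\end{proof}

\begin{rem}
In terms of $L^\infty[0,\pi)$, the operator inserts the mean value of $f$ at the head of the sequence, and replaces $f$ with the function
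\[
t\mapsto
\begin{cases}
-f(t-1+\pi), & 0\le t<1,\\
f(t-1), & 1\le t<\pi .
\end{cases}
\]
So its weight on $\M$ takes both values $1$ and $-1$, whereas the weight in the proof of \cite[Theorem 3.1]{A1} is constant on $\M$.
\end{rem}

\section{Examples with infinite connected components}\label{sec:tori}

We first restate for a general Banach space the formal part of the preceding proof. This computation is implicit in \cite{A1}.

\begin{lem}\label{lem:criterion}
Let $U$ be a surjective linear isometry of a Banach space $E$, and let $\Delta\in E'$ have norm at most $1$. Suppose that the sequence $(\Delta(U^nf))_{n\ge1}$ converges only when $f=0$. Then
\[
T(f,x):=\bigl(U^{-1}f,\ (\Delta(f),x_1,x_2,\dots)\bigr)
\]
is an isometric shift on $E\oplus c$.
\end{lem}

\begin{proof}
The map $T$ is an isometry onto the hyperplane $\{(f,x):x_1=\Delta(Uf)\}$. If $(f,x)=T^n(g,y)$, then $g=U^nf$ and $x_n=\Delta(g)=\Delta(U^nf)$. If this happens for every $n$, the convergence of $x$ gives $f=0$, and then $x=0$.
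\end{proof}

As in \cite{A1}, the tori will be moved by rationally independent rotations. We use Kronecker's theorem \cite[Theorem 442]{HW}: if the real numbers $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb{Q}$, then every tail of the sequence $(e^{2\pi in\theta_1},\dots,e^{2\pi in\theta_d})_{n\ge1}$ is dense in $\T^d$.

\begin{lem}\label{lem:dense}
For each $\kappa\le\mathfrak{c}$ there is $\rho\in\T^\kappa$ with the following property. If $H:\R\times\T^\kappa\to\K$ is continuous and $2\pi$-periodic in the first variable, and $H(n,\rho^n)\to L$ as $n\to\infty$ along an arithmetic progression of integers, then $H\equiv L$.
\end{lem}

\begin{proof}
The dimension of $\R$ over $\mathbb{Q}$ is $\mathfrak{c}$, so we can choose real numbers $\theta_\alpha$ ($\alpha<\kappa$) which, together with $1$ and $1/(2\pi)$, are linearly independent over $\mathbb{Q}$. Put $\rho:=(e^{2\pi i\theta_\alpha})_{\alpha<\kappa}$, and let the progression be $(k+qm)_{m\ge1}$. A basic open subset of $\T\times\T^\kappa$ restricts only finitely many coordinates. Hence Kronecker's theorem, applied to $q/(2\pi)$ and finitely many of the $q\theta_\alpha$, shows that every tail of $(e^{iqm},\rho^{qm})_{m\ge1}$ is dense in $\T\times\T^\kappa$. This remains true after multiplication by $(e^{ik},\rho^k)$. The conclusion follows because $H$ defines a continuous function on $\T\times\T^\kappa$.
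\end{proof}

From now on we write $Sf:=f(\,\cdot+1)$ for $f\in A$, so that $h_{S^nf}(0)=h_f(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Identify $C(\M\times\T^\kappa)=C(\T^\kappa,C(\M))$ with the space $E:=C(\T^\kappa,A)$ of norm-continuous maps from $\T^\kappa$ to $A$. Take $\rho$ from Lemma~\ref{lem:dense}, and for $F\in E$ set
\[
(UF)(z):=S(F(\rho z)),\qquad \Delta(F):=h_{F(\mathbf{e})}(0).
\]
Then $U$ is a surjective isometry, $\|\Delta\|\le1$, and $\Delta(U^nF)=H(n,\rho^n)$, where $H(s,z):=h_{F(z)}(s)$. The function $H$ is $2\pi$-periodic in $s$. It is continuous because, by \eqref{eq:key},
\[
|H(s,z)-H(t,w)|\le\|F(z)-F(w)\|+\tfrac2\pi\|F\|\,|s-t| .
\]
If $(\Delta(U^nF))$ converges, then $H$ is constant by Lemma~\ref{lem:dense}, and \eqref{eq:key} gives $F(z)=0$ for every $z$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

In the last proof the summands are told apart by roots of unity, an idea taken from \cite[Section 7]{A1}. The summand $A$ needs no further weight. For this reason the real case does not require the splitting of $\M$ into two copies used in \cite{A1}.

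\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By hypothesis, $\zeta:=e^{2\pi i/(r+1)}$ belongs to $\K$. Let $\rho=(\rho_1,\dots,\rho_r)$ be given by Lemma~\ref{lem:dense} for the torus $\T^{\kappa_1}\times\dots\times\T^{\kappa_r}$. For $F=(f,g_1,\dots,g_r)$ in $E:=A\oplus C(\T^{\kappa_1})\oplus\dots\oplus C(\T^{\kappa_r})$, set
\begin{align*}
UF&:=\bigl(Sf,\ \zeta g_1(\rho_1\,\cdot),\ \dots,\ \zeta^r g_r(\rho_r\,\cdot)\bigr),\\
\Delta(F)&:=\frac1{r+1}\Bigl(h_f(0)+\sum_{j=1}^r g_j(\mathbf{e})\Bigr).
\end{align*}
Again $U$ is a surjective isometry and $\|\Delta\|\le1$. Suppose that
\[
(r+1)\,\Delta(U^nF)=h_f(n)+\sum_{j=1}^r\zeta^{jn}g_j(\rho_j^n)
\]
tends to a limit $L$. Lemma~\ref{lem:dense}, applied along $n\equiv k\pmod{r+1}$, gives
\[
h_f(s)-L+\sum_{j=1}^r\zeta^{jk}g_j(z_j)=0\qquad(k=0,\dots,r)
\]
for all $s\in\R$ and $z_j\in\T^{\kappa_j}$. So the polynomial $h_f(s)-L+\sum_j g_j(z_j)w^j$ in the variable $w$ has degree at most $r$ and has $r+1$ distinct roots. All its coefficients must vanish. Thus every $g_j$ is zero and $h_f$ is constant, whence $f=0$ by \eqref{eq:key}. Lemma~\ref{lem:criterion} completes the proof.
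\end{proof}

\end{document}
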